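\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathrm{D}}

\title{\bf A direct construction of robust heterodimensional dynamics\\ near homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Li, Li, Shinohara and Turaev proved that $C^1$-robust heterodimensional dynamics appear in generic two-parameter unfoldings of a homoclinic tangency of effective dimension larger than one. We give a short proof of their theorem, under the same hypotheses. One application of the Poincar\'e--Miranda theorem selects the parameter values together with a finite orbit segment. Four return maps along this segment are nearly affine: two of them generate a center-stable blender and the other two a center-unstable blender. Saddle-foci and bi-foci are treated at once, and no stabilization theorem for heterodimensional cycles is used.

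\tableofcontents

\section{Introduction}

Two kinds of orbits are known to obstruct uniform hyperbolicity on open sets of dynamical systems. These are homoclinic tangencies, after Newhouse \cite{Ne70,Ne79}, and heterodimensional cycles, after Abraham and Smale \cite{AS70}. A cycle of coindex one can always be perturbed into robust heterodimensional dynamics. This was shown by Bonatti and D\'iaz \cite{BD08} for $C^1$ perturbations and by Li and Turaev \cite{LT24} for $C^r$ perturbations. Li, Li, Shinohara and Turaev \cite{LLST} then linked the two phenomena, by determining which generic homoclinic tangencies give birth to robust heterodimensional dynamics.

In this paper we prove their theorem, in its parametric form, by a direct construction. Apart from textbook facts, the construction uses only the classical estimates for the iterates of a map near a saddle (Lemma~\ref{lem:local}).

\subsection{Effective dimension and robust heterodimensional dynamics}

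A {\em system} is a diffeomorphism in dimension at least three or a flow in dimension at least four. A {\em basic set} is a compact, transitive, locally maximal hyperbolic set, and its {\em index} is the dimension of its unstable bundle. Two basic sets of equal index are {\em homoclinically related} if the unstable set of each has a transverse intersection with the stable set of the other.

\begin{defi}[Robust heterodimensional dynamics]
A system has {\em $C^1$-robust heterodimensional dynamics} involving basic sets $\Lambda_1,\Lambda_2$ of different indices if both $W^u(\Lambda_1)\cap W^s(\Lambda_2)$ and $W^u(\Lambda_2)\cap W^s(\Lambda_1)$ are non-empty, and the same holds for the continuations of these sets in every $C^1$-close system.
\end{defi}

Gonchenko, Shilnikov and Turaev \cite{GST08} found that saddles of different indices are born from a generic homoclinic tangency when its effective dimension $d_{\rm eff}$ exceeds one (see Section~\ref{sec:setup}). The same condition suffices to connect them robustly.

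\begin{thm}[{\cite[Theorem 1]{LLST}}]\label{thm:eff}
Let a $C^r$ system $(r=1,\dots,\infty,\omega)$ have a generic homoclinic tangency with $d_{\rm eff}>1$ to a hyperbolic periodic orbit $L$. Then it is a $C^r$ limit of systems with $C^1$-robust heterodimensional dynamics involving two non-trivial basic sets, one of which is homoclinically related to the continuation of $L$.
\end{thm}

The main result is Theorem~\ref{thm:main} below, which finds these systems in any proper two-parameter unfolding of the tangency. There are other routes from tangencies to cycles. Barrientos, D\'iaz and P\'erez \cite{BDP22} assume that a blender is already present, and Tomizawa \cite{To25} passes through a Hopf bifurcation in a borderline three-dimensional case. The $C^1$-robust tangencies deduced from the theorem in \cite{LLST,Li24} are not discussed here.

\subsection{Blenders and the idea of the proof}

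The robustness comes from {\em blenders}, introduced by Bonatti and D\'iaz \cite{BD96}. A center-stable (cs) blender is a basic set whose unstable set meets, robustly, every member of an open family of discs of dimension smaller than that of its stable bundle. A center-unstable (cu) blender is a cs-blender for the reversed time. We construct {\em standard} blenders in the sense of \cite{LT24,Li24}; see Definition~\ref{def:blender}.

The proof in \cite{LLST} first creates a heterodimensional cycle between $L$ and a periodic point $Q$ of higher index, and then applies the stabilization theorem of \cite{LT24}. This requires a secondary tangency, estimates for four invariant manifolds of $Q$, derivatives with respect to parameters (to secure an arithmetic condition on the multipliers), and a separate reduction for the bi-focus. None of these is needed below.

Our plan is as follows. Near a quadratic tangency, each passage of an orbit along the homoclinic loop is described by one scalar $\sigma$. We take the point $Q$ with a central multiplier close to a number $\nu$ slightly larger than $1$. We then find an orbit segment that leaves $Q$, makes one very long passage near $L$, comes back, and stays near $Q$ for a long time. The long passage contracts the central direction, and each later turn near $Q$ expands it by about $\nu$. By choosing when to stop, we can therefore make the total central derivative close to any prescribed negative number $-s$. The corresponding return map is close to $\zeta\mapsto s(1-\zeta)$, and four values of $s$ give both blenders. The relation with $L$ comes from the same segment, because the long passage follows $W^s(L)$ and $W^u(L)$.

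Several ingredients are borrowed. The point $Q$, the two control parameters and condition C5 are those of \cite{GST08,LLST}. Producing blenders from a nearly neutral periodic point with a strong homoclinic connection is the idea of \cite{BD08}, see also \cite{BDK12}. Balancing the contraction near one saddle against the expansion near another, so as to obtain nearly affine return maps, is the method of \cite{LT24}. The covering argument in Section~\ref{sec:model} is the usual one \cite{BD96,BDV05,BCP}, and cross-form maps go back to Shilnikov \cite{Sh67}. What we add is the segment of Proposition~\ref{prop:orbit} and the observation that it yields the whole theorem.

The paper is organized as follows. Section~\ref{sec:statement} states the parametric theorem. Section~\ref{sec:return} gives formulas for the first-return maps and describes the orbits near a given segment. Section~\ref{sec:Q} finds the segment, and Section~\ref{sec:robust} builds the blenders.

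\section{Heterodimensional dynamics in two-parameter families}\label{sec:statement}

\subsection{General setup}\label{sec:setup}

Let $f$ be a $C^r$ system, $r=3,\dots,\infty,\omega$, with a hyperbolic periodic orbit $L$ and an orbit $\Gamma$ of homoclinic tangency to $L$. Fix $O\in L$. The {\em local map} $T_0$ is the period map near $O$ if $f$ is a diffeomorphism, and the Poincar\'e map of a cross-section through $O$ if $f$ is a flow. Let $E^s$ and $E^u$ be its stable and unstable spaces at $O$, of dimensions $d^s$ and $d^u$. Choose points $M^-\in\Gamma\cap W^u_{loc}(O)$ and $M^+\in\Gamma\cap W^s_{loc}(O)$ close to $O$. The {\em global map} $T_1$ takes a neighborhood of $M^-$ along $\Gamma$ to a neighborhood of $M^+$.

Let $\lambda<1$ be the largest modulus of a stable multiplier of $O$, and $\gamma>1$ the smallest modulus of an unstable one. The multipliers with these moduli are called {\em central}. They define splittings $E^s=E^{cs}\oplus E^{ss}$ and $E^u=E^{cu}\oplus E^{uu}$ into central and strong parts. Generically, each central space corresponds to one real multiplier or to one non-real pair. The orbit $L$ is a {\em saddle-focus} if $(\dim E^{cs},\dim E^{cu})$ is $(2,1)$ or $(1,2)$, and a {\em bi-focus} if it is $(2,2)$. The condition $d_{\rm eff}>1$ means that $L$ is a bi-focus, or has type $(2,1)$ with $\lambda\gamma\geq1$, or has type $(1,2)$ with $\lambda\gamma\leq 1$.

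After a small perturbation and, if necessary, a reversal of time, we have
\[
\lambda\gamma>1,\qquad \dim E^{cs}=2,
\]
and we assume this from now on. The central stable multipliers are $\lambda\exp(\pm i\omega)$ with $0<\omega<\pi$. For a bi-focus, the central unstable ones are $\gamma\exp(\pm i\omega_2)$ with $0<\omega_2<\pi$.

\subsection{Proper unfoldings}

Let $\{f_\eps\}$ be a $C^r$ family with $f_{\eps^*}=f$. Let $\mu$ be the splitting parameter of the tangency, that is, the signed distance between $T_1(W^u_{loc}(O))$ and $W^s_{loc}(O)$ near $M^+$. The family is a {\em proper unfolding} if $\partial(\mu,\omega)/\partial\eps$ has rank two at $\eps^*$.

\begin{thm}[{\cite[Theorem 3]{LLST}}]\label{thm:main}
Let $\lambda\gamma>1$ and let conditions C1--C5 below hold. Suppose that $L$ is a saddle-focus of type $(2,1)$, or a bi-focus with $\omega/\pi,\omega_2/\pi,1$ rationally independent. Let $\{f_\eps\}$ be a proper unfolding and $U$ a neighborhood of $L\cup\Gamma$.

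Then $\eps^*$ is accumulated by open sets of parameters for which $f_\eps$ has $C^1$-robust heterodimensional dynamics in $U$, involving a standard cs-blender $\Lambda_{cs}$ of index $d^u$ and a standard cu-blender $\Lambda_{cu}$ of index $d^u+1$. The set $\Lambda_{cs}$ is homoclinically related to the continuation of $L$, and the two are contained in a larger cs-blender in $U$.
\end{thm}

\begin{rem}
In \cite{LLST} the standard cs-blender is said to contain the continuation of $L$. The weakest stable direction of a standard cs-blender is one-dimensional, whereas $L$ has non-real central stable multipliers. The phrase must therefore be read as in our last sentence. The homoclinic relation is what is established in \cite{LLST} and stated in \cite{Li24}.
\end{rem}

Theorem~\ref{thm:eff} follows by general position. A $C^r$-small perturbation that keeps the tangency makes the system at least $C^3$ and achieves the hypotheses of Theorem~\ref{thm:main}, possibly for the reversed time. The perturbed system can then be embedded in a proper unfolding. In the smooth case these are local perturbations; for the analytic case see \cite{BT86,GTS07}.

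\subsection{Genericity conditions}

We recall the conditions of \cite{LLST}. Let $\mathcal F^{ss}$ and $\mathcal F^{uu}$ be the strong foliations of $W^s_{loc}(O)$ and $W^u_{loc}(O)$, and let $W^{ss}$ and $W^{uu}$ be their leaves through $O$. Let $W^{uE}$ and $W^{sE}$ be extended unstable and stable manifolds, i.e., local invariant manifolds tangent at $O$ to $E^{cs}\oplus E^u$ and $E^s\oplus E^{cu}$.

\begin{itemize}
\item[\bf C1.] The tangent spaces of $T_1(W^u_{loc}(O))$ and $W^s_{loc}(O)$ at $M^+$ meet along a line.
\item[\bf C2.] The tangency is quadratic.
\item[\bf C3.] $T_1(W^{uE})$ is transverse to the leaf of $\mathcal F^{ss}$ at $M^+$, and $T_1^{-1}(W^{sE})$ is transverse to the leaf of $\mathcal F^{uu}$ at $M^-$.
\item[\bf C4.] $M^+\notin W^{ss}$ and $M^-\notin W^{uu}$.
\item[\bf C5.] In the coordinates of Lemma~\ref{lem:local}, the point $M^+$ and a vector spanning the line in C1 have linearly independent $E^{cs}$-components.
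\end{itemize}
Each half of C3 is automatic when the corresponding strong space is trivial.

\section{First-return maps}\label{sec:return}

Since the conclusion of Theorem~\ref{thm:main} is an open property, we may restrict to a two-parameter subfamily and take $\eps=(\mu,\omega)$, with $\eps^*=(0,\omega^*)$.

\subsection{Local and global maps}

Let $R_\varphi:E^s\to E^s$ be the projection to $E^{cs}$ followed by the rotation through the angle $\varphi$. For $n\in\mathbb Z$, let $S^n:E^u\to E^u$ be the projection to $E^{cu}$ followed by the rotation through $-n\omega_2$ in the bi-focus case, and by the $n$th power of the sign of the central unstable multiplier in the saddle-focus case.

\begin{lem}[{\cite[Lemmas 6 and 7]{GST08}}]\label{lem:local}
There are $C^r$ coordinates $(x,y)\in E^s\times E^u$ near $O$ which, with their first and second derivatives, depend $C^1$-smoothly on the point and on $\eps$, and have the following properties.
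\begin{itemize}
\item $W^s_{loc}(O)=\{y=0\}$ and $W^u_{loc}(O)=\{x=0\}$, and the leaves of $\mathcal F^{ss}$ and $\mathcal F^{uu}$ are parallel to $E^{ss}$ and $E^{uu}$. The manifold $W^{uE}$ is tangent to $E^{cs}\oplus E^u$ along $W^u_{loc}(O)$, and $W^{sE}$ is tangent to $E^s\oplus E^{cu}$ along $W^s_{loc}(O)$.
\item There are constants $\hat\lambda<\lambda$ and $\hat\gamma>\gamma$ such that, for small $x,\tilde y$ and large $n$, one has $T_0^n(x,y)=(\tilde x,\tilde y)$ if and only if
\begin{equation}\label{eq:local}
\tilde x=\lambda^nR_{n\omega}x+O(\hat\lambda^n),\qquad y=\gamma^{-n}S^n\tilde y+O(\hat\gamma^{-n}).
\end{equation}
The remainders are continuous functions of $(x,\tilde y,\eps)$, and their first derivatives in $(x,\tilde y)$ obey the same bounds.
\end{itemize}
\end{lem}

For the global map we use the Morse lemma with parameters.

\begin{lem}\label{lem:global}
There are $C^1$ maps $h$ and $\Psi$, defined near the origin and continuous in $\eps$, such that $T_1(\tilde x,\tilde y)=(\bar x,\bar y)$ if and only if, for some small $\sigma\in\mathbb R$,
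\begin{equation}\label{eq:global}
\sigma^2=h(\tilde x,\bar y),\qquad (\bar x,\tilde y)=\Psi(\tilde x,\bar y,\sigma).
\end{equation}
The derivatives $\D h$ and $\D\Psi$ differ from their values at the origin by $O(|\tilde x|+|\bar y|+|\sigma|)$.
\end{lem}

\begin{proof}
Let $T_1^y$ be the $y$-component of $T_1$. By C1, at $M^-$ and $\eps^*$ the kernel of $\partial T_1^y/\partial\tilde y$ is spanned by one vector $e_0$, and the image is the kernel of a covector $\ell_0$. Write the displacement of $\tilde y$ from $M^-$ as $\xi e_0+\tilde y'$, with $\tilde y'$ in a fixed complement of $e_0$. The projection of the equation $T_1^y=\bar y$ to $\ker\ell_0$ determines $\tilde y'$ as a function of $(\tilde x,\bar y,\xi)$. What remains is the scalar equation
\[
g(\tilde x,\bar y,\xi):=\ell_0(T_1^y-\bar y)=0,
\]
where $g$ is $C^3$. At the origin $g=g_\xi=0$, and $g_{\xi\xi}\neq0$ by C2. Choose the sign of $\ell_0$ so that $g_{\xi\xi}<0$.

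Let $\xi_c(\tilde x,\bar y)$ be the critical point of $g$ in $\xi$, and let $h(\tilde x,\bar y)$ be the critical value. Both are $C^2$. Taylor's formula gives $g=h-(\xi-\xi_c)^2g_1$ with a positive $C^1$ function $g_1$. Replacing $\xi$ by $\sigma=(\xi-\xi_c)\sqrt{g_1}$, we obtain \eqref{eq:global}. In
\[
d\sigma=\sqrt{g_1}\,d(\xi-\xi_c)+(\xi-\xi_c)\,d\sqrt{g_1}
\]
the first term is Lipschitz and the second is $O(\sigma)$. This gives the estimate for $\D\Psi$.
\end{proof}

We name the coefficients at the origin:
\[
h=\mu,\qquad \D h=(c,\ell),\qquad \Psi=(x^+,y^-),\qquad \partial_\sigma\Psi=(b,e),\qquad \partial_{\tilde x}\bar x=A .
\]
They are continuous in $\eps$, and $\mu,c,x^+$ are $C^1$. The number $h(0,0)$ is the splitting parameter up to a non-vanishing factor, so we may indeed take it as $\mu$. The remaining genericity conditions enter only through the next lemma.

\begin{lem}\label{lem:generic}
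At $\eps^*$, the restrictions $c|_{E^{cs}}$ and $\ell|_{E^{cu}}$ are non-zero. The $E^{cs}$-components of $x^+$ and $b$ are linearly independent, and the $E^{cu}$-components of $y^-$ and $e$ are non-zero.
\end{lem}

\begin{proof}
At $\eps^*$ we have $\ell=-\ell_0\neq0$. Differentiating \eqref{eq:global} shows that $\D T_1(0,e)=(b,0)$ spans the line in C1, and that the covector $(0,\ell)$ pulls back to $(-c,0)$ under $\D T_1$.

If $c|_{E^{cs}}=0$, then $(0,\ell)$ annihilates $\D T_1(E^{cs}\oplus E^u)+E^{ss}$. If $\ell|_{E^{cu}}=0$, then it annihilates $(E^s\oplus E^{cu})+\D T_1(E^{uu})$. By C3 both sums are the whole space, so neither case occurs. The second sum is direct by a dimension count, and hence $e\notin E^{uu}$. The remaining claims are C4 and C5.
\end{proof}

\subsection{Choice of the return times and of the parameter range}\label{sec:choice}

In the saddle-focus case we may assume that $\omega^*/\pi$ is irrational. Indeed, such points are dense on the line $\{\mu=0\}$, and Lemmas \ref{lem:local}--\ref{lem:generic} remain valid near $\eps^*$. Thus, in both cases, Kronecker's theorem applies: as $n\to+\infty$ or $n\to-\infty$, we can make $n\omega^*$ approach any given angle while $S^n$ approaches the projection to $E^{cu}$ (followed by any given rotation, for a bi-focus).

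All coefficients in the following five choices are taken at $\eps^*$. Put
\[
\alpha(\varphi)=cR_\varphi x^+,\qquad \beta(\varphi)=cR_\varphi b .
\]
By Lemma~\ref{lem:generic}, these are non-zero sinusoids without a common zero.

\begin{enumerate}
\item Let $S_*$ be the projection to $E^{cu}$, followed in the bi-focus case by a rotation, such that $\ell S_*y^-\neq0$ and $\ell S_*e\neq 0$. Replacing $\sigma$ by $-\sigma$ if necessary, assume that $\ell S_*e>0$. Then fix $\varphi$ with
\[
\alpha(\varphi)=0,\qquad\beta(\varphi)>0 .
\]
\item Put $\chi=2cR_\varphi AR_\varphi x^+/\beta(\varphi)^2$. Fix $\nu>1$ with $1+\nu\chi\neq0$, as close to $1$ as Section~\ref{sec:end} requires.
\item Fix $j_0\in\mathbb Z$ such that
\[
\alpha(\varphi+j_0\omega^*)>0,\qquad \beta(\varphi+j_0\omega^*)\neq0,\qquad
\Delta:=\ell S_*(\gamma^{-j_0}S^{j_0}y^--y^-)>0 .
\]
The first two conditions hold when $j_0\omega^*$ lies in a certain arc. The third holds when $S^{j_0}$ is close to the projection, $|j_0|$ is large, and $j_0$ has the sign opposite to that of $\ell S_*y^-$.
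\item Fix $m_0\in\mathbb Z$ such that
\begin{equation}\label{eq:sign}
\beta(\varphi+j_0\omega^*)\,\beta(3\varphi+m_0\omega^*)\,(1+\nu\chi)<0 .
\end{equation}
\item Fix an integer $p\geq4$ with $\lambda^{-4/(3p+3)}<\lambda\gamma$.
\end{enumerate}

From now on $k$ tends to infinity along a sequence for which $S^k\to S_*$ and $k\omega^*-2\pi l_k\to\varphi$, with integers $l_k$. We use only the three return times
\[
k,\qquad j=k+j_0,\qquad m=3k+m_0,
\]
and only parameters in the rectangle
\[
\mathcal R_k=\{\,|\mu|\leq \lambda(\eps^*)^k/k,\quad |k\omega-2\pi l_k-\varphi|\leq k^{-1/2}\,\}.
\]
On $\mathcal R_k$ we have $\eps-\eps^*=o(1/k)$. Hence $\lambda^n$ and $\gamma^n$ are asymptotic to their values at $\eps^*$ for $n\in\{k,j,m\}$, and $S^k\to S_*$. Also, the numbers $\beta_n:=cR_{n\omega}b$, now evaluated at $\eps$, have the non-zero limits $\beta(\varphi)$, $\beta(\varphi+j_0\omega^*)$ and $\beta(3\varphi+m_0\omega^*)$ for $n=k,j,m$, respectively.

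\medskip
\noindent{\bf Convention.} The symbol $\E$ stands for any scalar, vector or matrix that tends to zero exponentially in $k$. Estimates written with $\E$, $O(\cdot)$ or $o(\cdot)$ are uniform in $\eps\in\mathcal R_k$, in the variables, and in the position along an orbit.
\medskip

We shall use the scales
\[
\sigma_*=\frac{\lambda^k\beta_k}{2\nu}>0,\qquad \delta=k^{-2},\qquad \rho=\delta\sigma_*,\qquad \theta=(\lambda\gamma)^{-k},\qquad K=\lambda(\eps^*)^{-2k/(3p+3)} .
\]
The assumption $\lambda\gamma>1$ and the choice of $p$ give
\begin{equation}\label{eq:scales}
\gamma^{-k}=\lambda^k\E,\qquad K^{-1}=\E,\qquad \theta K^2=\E,\qquad \lambda^{-k}=K^{2p}\E,\qquad K^{p+1}\sim\lambda^{-2k/3}.
\end{equation}

\subsection{Normal form for the first-return maps}

For $n\in\{k,j,m\}$ put $T_n=T_1\circ T_0^n$. We replace the coordinate $y$ by $v=\gamma^ky$, with the same factor for all three values of $n$. Let $B\subset E^s$ be a ball around $0$ on which \eqref{eq:local} is valid and which has $x^+$ in its interior. Consider the convex domain
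\[
x\in B,\qquad |\bar v|\leq C_0,\qquad |\sigma|\leq\lambda^{k/3},
\]
where $C_0$ is a large constant.

Substitute $\tilde y$ from \eqref{eq:global} into the first equation of \eqref{eq:local} and solve for $\tilde x$. The result is $\lambda^nR_{n\omega}x$ plus a function of $(x,\bar y,\sigma)$ of $C^1$ size $O(\hat\lambda^n)$. Inserting it into the other equations, we find that $T_n(x,v)=(\bar x,\bar v)$ is expressed by
\begin{equation}\label{eq:step}
\bar x=X_n(x,\bar v,\sigma),\qquad v=V_n(x,\bar v,\sigma),\qquad \sigma^2=H_n(x,\bar v,\sigma).
\end{equation}
By Lemma~\ref{lem:global} and the chain rule, these functions satisfy
\begin{equation}\label{eq:values}
\begin{aligned}
X_n&=x^++b\sigma+\lambda^nAR_{n\omega}x+O(\sigma^2)+\lambda^k\E,\\
V_n&=\gamma^{k-n}(S^ny^-+\E),\\
H_n&=\mu+\lambda^ncR_{n\omega}x+\lambda^k\E,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:diff}
\begin{aligned}
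dX_n&=O(\lambda^n)\,dx+O(\gamma^{-k})\,d\bar v+(b+\E)\,d\sigma,\\
dV_n&=\E\,dx+O(\gamma^{-k})\,d\bar v+\gamma^{k-n}(S^ne+\E)\,d\sigma,\\
dH_n&=\lambda^n(cR_{n\omega}+\E)\,dx+\gamma^{-k}(\ell+\E)\,d\bar v+\lambda^k\E\,d\sigma .
\end{aligned}
\end{equation}
We take $C_0$ such that $|V_n|<C_0-1$.

Fix a word $n_1\dots n_N$ in the letters $k,j,m$, numbers $\sigma_1,\dots,\sigma_N$, and boundary data $x_1,v_{N+1}$. The equations
\[
x_{i+1}=X_{n_i}(x_i,v_{i+1},\sigma_i),\qquad v_i=V_{n_i}(x_i,v_{i+1},\sigma_i),\qquad i=1,\dots,N,
\]
define a contraction of the remaining $x_i,v_i$ in the supremum norm. They therefore have a unique solution, which depends continuously on the data and on $\eps$. We call it a {\em chain}. It satisfies $x_i=x^++\E$ for $i\geq2$. Write $H_i$ for $H_{n_i}(x_i,v_{i+1},\sigma_i)$. If $\sigma_i^2=H_i$ for all $i$, then $(x_{i+1},v_{i+1})=T_{n_i}(x_i,v_i)$, and we call the chain an {\em orbit segment}.

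\subsection{Orbits near a given segment}

For an orbit segment define the central derivatives $\kappa_i$ and the projections $\pi_n$ by
\[
\kappa_i=\frac{\lambda^{n_i}\beta_{n_i}}{2\sigma_i},\qquad \pi_nx=\frac{cR_{n\omega}x}{\beta_n}\,b .
\]
The $\pi_n$ are uniformly bounded and project onto the same line, so $\pi_n\pi_{n'}=\pi_{n'}$.

\begin{lem}\label{lem:tube}
Suppose that for every $k$ we are given an orbit segment of length $N=O(k)$ with
\[
\sigma_i=o(\lambda^{k/3}),\qquad \sigma_i^{-1}=O(\lambda^{-k}),\qquad \bar\kappa:=\max_{i\leq N}|\kappa_1\cdots\kappa_i|=O(1).
\]
Fix $C>0$ and let $k$ be large. Then, for all boundary data $x'_1\in B$ and $v'_{N+1}$ such that
\[
\bar\kappa\,|x_1'-x_1|\leq C\rho,\qquad |v'_{N+1}-v_{N+1}|\leq C\rho K^2,
\]
there is exactly one orbit segment with the same word and with $|\sigma'_i/\sigma_i-1|\leq1/k$ for all $i$. It is a $C^1$ function of the data, and
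\begin{equation}\label{eq:tube}
\begin{aligned}
dx'_{N+1}&=\kappa_1\cdots\kappa_N\,(\pi_{n_1}+o(1))\,dx'_1+O(\theta)\,dv'_{N+1},\\
dv'_i&=O(1)\,dx'_1+O(\theta)\,dv'_{N+1}\qquad(i\leq N).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
We first solve the linearized equations along any segment that satisfies the hypotheses. Note that $\kappa_i=O(1)$. Differentiating $\sigma_i^2=H_i$ and using \eqref{eq:diff}, we get
\begin{equation}\label{eq:dsigma}
d\sigma_i=\frac{\lambda^{n_i}}{2\sigma_i}(cR_{n_i\omega}+\E)\,dx_i+O(\theta)\,dv_{i+1}.
\end{equation}
Since $\lambda^{n_i}=O(\kappa_i\sigma_i)=\kappa_i\E$, the other two equations of \eqref{eq:diff} become
\begin{equation}\label{eq:linear}
dx_{i+1}=\kappa_i(\pi_{n_i}+\E)\,dx_i+O(\theta)\,dv_{i+1},\qquad dv_i=O(1)\,dx_i+O(\theta)\,dv_{i+1}.
\end{equation}

We claim that $dv_i=P_i\,dx_i+Q_i\,dv_{N+1}$ with $\|P_i\|\leq C_1$ and $\|Q_i\|\leq(C_1\theta)^{N+1-i}$, for a constant $C_1$. This holds for $i=N+1$. If it holds for $i+1$, the first equation of \eqref{eq:linear} can be solved as
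\begin{equation}\label{eq:sweep}
dx_{i+1}=\kappa_i(\pi_{n_i}+\E)\,dx_i+O(\theta)\,Q_{i+1}\,dv_{N+1},
\end{equation}
and the second then gives the claim for $i$.

Now iterate \eqref{eq:sweep}. A product of $O(k)$ factors $\pi_{n_i}+\E$ equals $\pi_{n_1}+\E$, because every product of the $\pi_n$ is again one of them. The coefficients of $dv_{N+1}$ are dominated by a geometric series with sum $O(\theta)$. Thus
\begin{equation}\label{eq:product}
dx_{i+1}=\kappa_1\cdots\kappa_i\,(\pi_{n_1}+\E)\,dx_1+O(\theta)\,dv_{N+1},\qquad
d\sigma_i=O(\bar\kappa)\,dx_1+O(\theta)\,dv_{N+1},
\end{equation}
where the second formula uses \eqref{eq:dsigma}. In particular, zero boundary data force the zero solution, so the implicit function theorem applies to the boundary value problem.

Move the data along a straight line from $(x_1,v_{N+1})$ to $(x'_1,v'_{N+1})$. As long as $|\sigma'_i/\sigma_i-1|\leq1/k$ for all $i$, the products $\kappa'_1\cdots\kappa'_i$ differ from $\kappa_1\cdots\kappa_i$ by bounded factors. Then \eqref{eq:product} and \eqref{eq:scales} give $\sigma'_i-\sigma_i=O(\rho)$, that is, $\sigma_i'/\sigma_i-1=O(k^{-2})$. Hence the solution continues to the end of the line. Moreover, $\kappa'_1\cdots\kappa'_N=\kappa_1\cdots\kappa_N(1+O(1/k))$, and \eqref{eq:tube} follows.

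Finally, by the mean value theorem, the difference of two solutions with the same data satisfies \eqref{eq:dsigma} and \eqref{eq:linear}, with $2\sigma_i$ replaced by $\sigma_i'+\sigma_i''$ and with zero boundary data. It therefore vanishes.
\end{proof}

\section{Periodic point $Q$ and an orbit that returns to it}\label{sec:Q}

Put $q=p+2$ and $N=q+k^2$, and consider the word
\begin{equation}\label{eq:word}
\underbrace{k\dots k}_{p}\;j\;m\;\underbrace{k\dots k}_{k^2},
\end{equation}
in which $m$ has position $q$. The letter $m$ is the long passage near $L$. The letters before it let the orbit get from $Q$ to that passage, whatever the signs of the coefficients of $T_1$. We write $\sigma_i=\sigma_*(1+t_i)$.

\begin{prop}\label{prop:orbit}
For every large $k$ there is $\eps_k\in\mathcal R_k$ for which $T_k$ has a fixed point $Q=(x_*,v_*)$ with $\sigma=\sigma_*$, and there is an orbit segment with the word \eqref{eq:word} such that $x_1=x_*+\rho b$ and
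\begin{equation}\label{eq:box}
\delta\leq t_i\leq\delta K^i\quad(i<q),\qquad |t_q-\nu\chi|\leq\tfrac12|1+\nu\chi|,\qquad |t_i|\leq\delta^2\quad(i>q).
\end{equation}
Moreover,
\begin{equation}\label{eq:ends}
v_1=v_*+O(\rho K),\qquad v_q=o(\rho),\qquad (x_i,v_i)=Q+o(\rho)\quad(q+2\leq i\leq N).
\end{equation}
\end{prop}

We use the Poincar\'e--Miranda theorem \cite{Mi40}, an equivalent form of Brouwer's theorem: $n$ continuous functions on a box in $\mathbb R^n$ have a common zero if, for each $i$, the $i$th function has opposite signs on the two faces normal to the $i$th axis.

\begin{proof}
\noindent{\bf (1) Unknowns and equations.}
For any $\eps\in\mathcal R_k$, let $(x_*,v_*)$ be the fixed point of the contraction $(X_k,V_k)(\cdot,\cdot,\sigma_*)$, and put $H_*=H_k(x_*,v_*,\sigma_*)$. For any $t_1,\dots,t_{N-1}$ satisfying \eqref{eq:box}, take the chain with
\[
t_N=0,\qquad x_1=x_*+\rho b,\qquad v_{N+1}=v_* .
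\]
It is well defined, since $\sigma_i=O(\delta\lambda^{k/3})$ by \eqref{eq:scales}. The point $(t_1,\dots,t_{N-1},\mu,\omega)$ ranges over a box of dimension $N+1$. We must solve the $N+1$ equations $\sigma_*^2=H_*$ and $\sigma_i^2=H_i$. When $n_i=k$, we subtract the first equation from the $i$th and use instead
\[
\Phi_i:=t_i+\tfrac12t_i^2-\frac{H_i-H_*}{2\sigma_*^2}=0 .
\]

\noindent{\bf (2) A three-term formula for $\Phi_i$.}
Let $n_i=k$. Since $x_i-x_*=\E$, the mean value theorem and \eqref{eq:diff} give
\begin{align}
x_{i+1}-x_*&=(b+\E)\,\sigma_*t_i+\lambda^k\E,\label{eq:dx}\\
v_i-v_*&=(S^ke+\E)\,\sigma_*t_i+\E\,(x_i-x_*)+\lambda^k\E,\label{eq:dv}\\
H_i-H_*&=\lambda^k(cR_{k\omega}+\E)(x_i-x_*)+\gamma^{-k}(\ell+\E)(v_{i+1}-v_*)+\lambda^k\E\,\sigma_*t_i.\label{eq:dH}
\end{align}
For the two other letters, \eqref{eq:values} gives
\[
\ell(v_{p+1}-v_*)=\Delta+o(1),\qquad x_{q+1}-x_*=b\,\sigma_*t_q-\lambda^kAR_{k\omega}x^++\lambda^k\E .
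\]
Substitute these expressions into \eqref{eq:dH} and recall that $\lambda^k\beta_k=2\nu\sigma_*$. With $t_0=\delta$ and $t_{N+1}=0$, we obtain
\begin{equation}\label{eq:three}
\Phi_i=(1+\E)\,t_i+\tfrac12t_i^2-\mathcal P_i-\mathcal F_i+\E .
\end{equation}
Here the contribution of the past is
\[
\mathcal P_i=(\nu+\E)\,t_{i-1}\quad(i\neq q+1),\qquad \mathcal P_{q+1}=\nu(t_q-\nu\chi)+o(1),
\]
and the contribution of the future is
\[
\mathcal F_i=\theta_it_{i+1}\ \text{ with }\ 0<\theta_i=O(\theta)\quad(i\neq p),\qquad 0<\mathcal F_p=O(\lambda^{-k}).
\]
The two positivity statements come from $\ell S_*e>0$ and $\Delta>0$.

\noindent{\bf (3) Signs on the faces.}
We pair each equation with an unknown.

\begin{itemize}
\item {\em $\Phi_i$ with $t_i$, for $i\leq p$.} If $t_i=\delta$, then $t_{i-1}\geq\delta$ and $\mathcal F_i>0$, so $\Phi_i\leq(1-\nu+o(1))\delta<0$. If $t_i=\delta K^i$, then by \eqref{eq:scales} we have $\mathcal P_i=o(t_i)$, and also $\mathcal F_i=o(t_i)$ for $i<p$ and $\mathcal F_p=o(t_p^2)$. Hence $\Phi_i>0$.

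\item {\em $\sigma_{p+1}^2-H_{p+1}$ with $t_{p+1}$.} By \eqref{eq:values}, $H_{p+1}=\lambda^j(\alpha(\varphi+j_0\omega^*)+o(1))$ is positive and of order $\lambda^k$. The square $\sigma_{p+1}^2$ has order $\lambda^{2k}$ on the lower face and order $\delta^2\lambda^{2k/3}$ on the upper one.

\item {\em $\sigma_q^2-H_q$ with $\mu$.} This function equals $-\mu+\lambda^k\E$, while $|\mu|\sim\lambda^k/k$ on the faces.

\item {\em $\Phi_{q+1}$ with $t_q$.} This function equals $-\nu(t_q-\nu\chi)+o(1)$.

\item {\em $\Phi_i$ with $t_{i-1}$, for $i>q+1$.} If $t_{i-1}=\pm\delta^2$, then $\mp\Phi_i\geq(\nu-1+o(1))\delta^2>0$.

\item {\em $\sigma_*^2-H_*$ with $\omega$.} This function equals $-\lambda^k(\alpha(k\omega)+O(1/k))$, since $c$ and $x^+$ are $C^1$ in $\eps$. On the faces $\alpha(k\omega)\sim\pm\alpha'(\varphi)k^{-1/2}$, and $\alpha'(\varphi)\neq0$.
\end{itemize}
In each case the signs are opposite, so the equations have a common solution.

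The first and last estimates in \eqref{eq:ends} follow from \eqref{eq:dx}, \eqref{eq:dv} and \eqref{eq:box}. The middle one holds because $v_q=O(\gamma^{k-m})=O(\gamma^{-2k})$.
\end{proof}

\section{Creating robust heterodimensional dynamics: proof of Theorem \ref{thm:main}}\label{sec:robust}

\subsection{Four nearly affine maps}\label{sec:model}

Consider a chart with coordinates $(\zeta,u,w)\in\mathbb R\times\mathbb R^{d^s-1}\times\mathbb R^{d^u}$, lying in the cross-section in the case of a flow, and the box
\[
\Pi=\{\zeta\in I,\ |u|\leq1,\ |w|\leq1\},\qquad I=[-1,2].
\]
We use the norm $\max\{|\zeta|,|u|,|w|\}$. A branch $G$ of the first-return map to $\Pi$ has the {\em cross-form} $G^\times$ if, for points of $\Pi$,
\[
G(\zeta,u,w)=(\bar\zeta,\bar u,\bar w)\quad\Longleftrightarrow\quad(\bar\zeta,\bar u,w)=G^\times(\zeta,u,\bar w).
\]
Standard blenders are defined in \cite[Appendix]{LT24} and \cite[Section 2]{Li24} by partially hyperbolic Markov partitions with a covering property. We need only the case where the partition consists of horizontal strips in one box.

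\begin{defi}[Standard blenders]\label{def:blender}
Take finitely many branches with disjoint domains. Their maximal invariant set generates a {\em standard cs-blender} if the following conditions hold.
\begin{itemize}
\item (Hyperbolicity) Each cross-form is a contraction of $\Pi$ into its interior.
\item (Partial hyperbolicity) The cone $\mathcal C^{ss}=\{|(d\zeta,dw)|\leq|du|\}$ is strictly invariant under the inverse branches, and its vectors are contracted more strongly than the central direction.
\item (Covering) There is an interval $J\subset I$ such that the preimage of every proper disc by one of the branches contains a proper disc. A {\em proper disc} is a graph over $\{|u|\leq1\}$ that is tangent to $\mathcal C^{ss}$ and lies in $\Pi\cap\{\zeta\in J\}$.
\end{itemize}
A {\em standard cu-blender} is a standard cs-blender for the reversed time.
\end{defi}

By the first condition, the invariant set is a horseshoe of index $d^u$. Its local stable manifolds are graphs over $(\zeta,u)$ and its local unstable manifolds are graphs over $w$, and all of them cross $\Pi$. By the third condition, every proper disc contains a nested sequence of compact sets whose common point has its entire backward orbit in the strips. Hence {\em every proper disc meets the unstable set of the blender}.

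\begin{prop}\label{prop:model}
There is $\eta>0$ with the following property. Let $G_s$, $s\in\{\frac12,\frac56,\frac65,2\}$, be branches of the first-return map to $\Pi$ with disjoint domains. Suppose that their cross-forms are defined near $\Pi$ and are within distance less than $\eta$, in $C^1$, of the maps
\[
(\zeta,u,\bar w)\mapsto(s(1-\zeta),0,0).
\]
Then $G_{1/2},G_{5/6}$ generate a standard cs-blender $\Lambda_{cs}$ of index $d^u$, and $G_{6/5},G_2$ generate a standard cu-blender $\Lambda_{cu}$ of index $d^u+1$. These sets are involved in $C^1$-robust heterodimensional dynamics. Their local invariant manifolds are graphs with slopes $O(\eta)$.
\end{prop}

\begin{proof}
Solving the first cross-form equation for $\zeta$, we obtain the map
\begin{equation}\label{eq:inverse}
(\bar\zeta,u,\bar w)\mapsto(\zeta,\bar u,w)=(1-\bar\zeta/s,0,0)+O(\eta),
\end{equation}
where the estimate holds in $C^1$.

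Let $s<1$. Since $s(1-I)=sI$ lies in the interior of $I$, hyperbolicity holds, and the local invariant manifolds have slopes $O(\eta)$. If the image of a vector lies in $\mathcal C^{ss}$, then \eqref{eq:inverse} gives $|d\bar u|=O(\eta)|du|$ and $|(d\zeta,dw)|=O(\eta)|du|$. This is partial hyperbolicity.

For the covering property take $J=[\frac14,\frac35]$. The interiors of the intervals
\[
\tfrac12(1-J)=[\tfrac15,\tfrac38],\qquad \tfrac56(1-J)=[\tfrac13,\tfrac58]
\]
cover $J$. Let a proper disc have $\zeta=\zeta_0$ at $u=0$. For one of the two values of $s$, the point $1-\zeta_0/s$ lies in $J$, at a distance from the ends that is bounded below. Substitute the equation of the disc for $(\bar\zeta,\bar w)$ in \eqref{eq:inverse}. The middle equation determines $\bar u=O(\eta)$ as a function of $u$, for all $|u|\leq1$. The other two equations then define a graph that is $O(\eta)$-close in $C^1$ to $\{\zeta=1-\zeta_0/s,\ w=0\}$. This graph is a proper disc, so $\Lambda_{cs}$ is a standard cs-blender.

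Let $s>1$. Then \eqref{eq:inverse} is defined on all of $\Pi$ and is the cross-form of $G_s^{-1}$, with the roles of $u$ and $w$ exchanged. In the coordinate $\zeta'=1-\zeta\in I$ its central part is $\bar\zeta'\mapsto s^{-1}(1-\bar\zeta')$, and $s^{-1}\in\{\frac12,\frac56\}$. The preceding argument shows that $\Lambda_{cu}$ is a standard cu-blender. Its unstable directions are $\zeta$ and $w$, so its index is $d^u+1$.

The fixed point of $G_{6/5}$ is $O(\eta)$-close to $(\frac6{11},0,0)$, and $\frac6{11}$ lies in the interior of $J$. Its local stable manifold is thus a proper disc, and meets $W^u(\Lambda_{cs})$. Its local unstable manifold is a graph over $(\zeta,w)$ with small slope, and so crosses the local stable manifolds of $\Lambda_{cs}$. The hypotheses are $C^1$-open, hence both intersections are robust.
\end{proof}

\subsection{Return maps along the segment}\label{sec:end}

Take $\nu$ in Section~\ref{sec:choice} so close to $1$ that $\nu-1<\min\{\eta,1\}/10$. Fix $\eps=\eps_k$ and the segment of Proposition~\ref{prop:orbit}. Its numbers $\sigma_i$ satisfy the bounds required in Lemma~\ref{lem:tube}; for $i=q$ this is because $1+\nu\chi\neq0$. We apply that lemma to three pieces of the segment.

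\medskip
\noindent{\bf (1) The box.}
Write
\[
x=x_*+\rho\,(\zeta b+u),\qquad u\in\ker\pi_k\cong\mathbb R^{d^s-1}.
\]
The segment starts at $(\zeta,u)=(1,0)$. Apply Lemma~\ref{lem:tube} to its first $p+1$ steps, with $x'_1$ given by $(\zeta,u)$ and with $v'_q=\rho K^2w$. By \eqref{eq:ends}, these data are admissible when $(\zeta,u,w)$ ranges over any fixed bounded set. By \eqref{eq:tube} and \eqref{eq:ends}, the initial point of the resulting segment has
\begin{equation}\label{eq:chart}
v'_1=v_*+\rho K^2Z(\zeta,u,w),\qquad Z\to0\ \text{ in }C^1\text{ as }k\to\infty .
\end{equation}
Conversely, $(\zeta,u,w)$ is a smooth function of the initial point, as $w$ is read off from its forward orbit. So $(\zeta,u,w)$ is a chart, and we take $\Pi$ in this chart. The itinerary of every point of $\Pi$ begins with $p$ letters $k$ followed by $j$. Since $v_q'=0$ means that the orbit has reached $W^s_{loc}(O)$, we have
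\begin{equation}\label{eq:Ws}
\{w=0\}\subset W^s(O).
\end{equation}

\noindent{\bf (2) The four branches.}
For the letters $k$ we have $\kappa_i=\nu/(1+t_i)$. Thus $\kappa_i>0$ for $i\leq p$, and $\kappa_i=\nu(1+O(\delta^2))$ for $i>q$. Furthermore, $\kappa_{p+1}\kappa_q<0$ by \eqref{eq:sign} and \eqref{eq:box}. All $\kappa_i$ are bounded, $\kappa_q=O(\lambda^{2k})$, and $|\kappa_i|\geq\lambda^{3k}$ for all $i$.

Consequently, $-\kappa_1\cdots\kappa_q$ lies between $\lambda^{3qk}$ and $O(\lambda^{2k})$, and each further step multiplies it by $\nu+o(1)$. For $s\in\{\frac12,\frac56,\frac65,2\}$, let $N_s>q$ be the first index for which
\[
s':=-\kappa_1\cdots\kappa_{N_s}\geq s .
\]
Then $N_s=O(k)$ and $s\leq s'\leq(\nu+o(1))s$, and the four indices $N_s$ are distinct.

Apply Lemma~\ref{lem:tube} to the first $N_s$ steps, with $x'_1$ given by $(\zeta,u)$ and with $v'_{N_s+1}=v_*+\rho K^2z$ for bounded $z$. By the uniqueness in that lemma, the initial point has the chart coordinates $(\zeta,u,w)$ with $w=v'_q/(\rho K^2)$. Write $x'_{N_s+1}=x_*+\rho(\bar\zeta b+\bar u)$. Then \eqref{eq:tube}, \eqref{eq:ends} and \eqref{eq:scales} give
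\begin{equation}\label{eq:limit}
(\bar\zeta,\bar u,w)=(s'(1-\zeta),0,0)+o(1)
\end{equation}
in $C^1$, as functions of $(\zeta,u,z)$.

By \eqref{eq:chart}, the end point has the chart coordinates $(\bar\zeta,\bar u,\bar w)$ exactly when $z=Z(\bar\zeta,\bar u,\bar w)$. This equation determines $z$ as a $C^1$-small function of $(\zeta,u,\bar w)$. Substituting it into \eqref{eq:limit}, we obtain the cross-form of a return map $G_s$ to $\Pi$. For large $k$, the choice of $\nu$ makes it $\eta$-close to $(s(1-\zeta),0,0)$.

A point in the domain of $G_s$ has the itinerary $k^p\,j\,m\,k^{N_s-q}\,k^p\,j\cdots$, where the powers denote repeated letters. The block $k^pj$ does not start between its two displayed occurrences, so $G_s$ is a branch of the {\em first} return to $\Pi$. The four domains are disjoint, since their itineraries differ. Proposition~\ref{prop:model} now provides $\Lambda_{cs}$, $\Lambda_{cu}$ and the robust heterodimensional dynamics.

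\medskip
\noindent{\bf (3) The homoclinic relation with $L$.}
Apply Lemma~\ref{lem:tube} to the two steps $q$ and $q+1$, whose word is $mk$. Here $\bar\kappa=O(\lambda^{2k})=o(\rho)$, so we may take
\[
x'_q=0,\qquad v'_{q+2}=v_*+\rho K^2z .
\]
The initial point then lies in $W^u_{loc}(O)$. By \eqref{eq:tube} and \eqref{eq:ends}, the coordinates $(\zeta,u)$ of the end point are $C^1$-small functions of $z$. Solving $z=Z(\zeta,u,w)$, we find that $W^u(O)$ contains a graph $(\zeta,u)=\psi(w)$ over $\{|w|\leq1\}$, with $\psi\to0$ in $C^1$.

This graph crosses the local stable manifolds of $\Lambda_{cs}$ transversely. The local unstable manifolds of $\Lambda_{cs}$ cross $\{w=0\}$ transversely, and this disc lies in $W^s(O)$ by \eqref{eq:Ws}. Hence $\Lambda_{cs}$ is homoclinically related to the continuation of $L$.

\medskip
\noindent{\bf (4) Conclusion.}
All the orbits used above consist of passages along $\Gamma$ and of long passages near $L$, which begin $o(1)$-close to $M^+$ and end $o(1)$-close to $M^-$. The connections with $L$ also have tails in its local invariant manifolds. So all these orbits lie in $U$ when $k$ is large.

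By the Birkhoff--Smale construction, $\Lambda_{cs}$, the continuation of $L$ and two transverse connecting orbits are contained in a basic set in $U$. Its stable and unstable sets contain those of $\Lambda_{cs}$. It is therefore a cs-blender, with the same robust intersections with $\Lambda_{cu}$.

Every property obtained persists in a neighborhood of $\eps_k$, and $\eps_k\to\eps^*$. This proves Theorem~\ref{thm:main}. \qed

\end{document}
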